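# Optimal stability bounds for flux-based multiple-network poroelasticity in heterogeneous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Kraus, Lymbery and Philo proved parameter-uniform inf-sup stability of flux-based multiple-network poroelasticity for constant coefficients and one set of boundary conditions. We prove stability with explicit constants for measurable coefficients and for boundary conditions that may differ between networks. Our pressure norm is a pointwise matrix weight plus a correction of finite rank. If the shear modulus is constant on the cells of a partition and $\lambda\ge0$, the condition number is bounded in terms of the cell shapes alone. The bound is independent of all coefficient contrasts, the number of cells, the number of networks and the domain. An analogous bound holds for a mass conservative discretization. We also prove a converse. For every solid with $\lambda\ge0$ and every prescribed rank, our bound is within a factor $3.51$ of the best that any block-diagonal norm can achieve uniformly in the flow data.

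## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain. One implicit time step of multiple-network poroelasticity (MPET) reads

$$
\begin{aligned}
-\operatorname{div}\big(2\mu\,\varepsilon(u)+\lambda(\operatorname{div}u)I-(\alpha\cdot p)I\big)&=f,\\
K_i^{-1}v_i+\nabla p_i&=0\qquad(i=1,\dots,n),\\
-\alpha\operatorname{div}u-\operatorname{Div}v-Cp&=g.
\end{aligned}\tag{1}
$$

Here $\operatorname{Div}v=(\operatorname{div}v_i)_{i=1}^n$, and the matrix $C$ collects the storage and transfer coefficients. The time step is absorbed into $K_i$, $v_i$ and $C$.

Given a Hilbert norm on the solution space, let $L$ and $\omega$ be the continuity and inf-sup constants of the weak form of (1). Then $\operatorname{cond}=L/\omega$ is the condition number of (1) preconditioned by the Riesz map of that norm.

### Previous results

The main theorem of Hong, Kraus, Lymbery and Philo [1] extends the case $n=1$ of Hong and Kraus [2]. It assumes constant coefficients, a clamped solid, no-flux conditions and mean-free pressures. It gives a block-diagonal norm in which cond is bounded independently of the coefficients and of $n$. The bound depends on the Stokes inf-sup constant $\beta(\Omega)$. The case of a clamped solid with some prescribed boundary pressures is left there as future work.

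Later work supplied an abstract framework [3], a hybridized version [4], and an extension to Biot–Brinkman models [5]. Other formulations and preconditioners are analysed in [6–10]. Some of these papers allow certain variable coefficients or mixed boundary conditions. To my knowledge, none gives bounds independent of the contrast of $\mu$ or of the domain, and none gives a lower bound valid for all block-diagonal norms.

For the Stokes problem alone, contrast-independent stability is known for two subdomains [11], and geometry-robust pressure norms were found recently [12, 13].

### What is new

1. **Explicit stability for general data (Theorem 1).** For measurable coefficients and general boundary conditions, $\operatorname{cond}<4.05\,\chi$, where $\chi$ depends only on the solid and on a chosen coarse space. The proof gives a spectral enclosure with sharp endpoints (Proposition 7).
2. **Independence of shear contrast and domain (Theorem 2).** One coarse function per material cell makes $\chi$ depend only on the individual cells. This also holds after discretization.
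3. **A matching lower bound (Theorem 3).** The best achievable condition number is determined up to a factor $3.51$. In particular, norms with a purely pointwise pressure weight, such as those of [1], cannot be robust in the contrast of $\mu$ (Section 7.2).
4. **An improvement in the setting of [1] itself (Section 7.1).** The worst-case condition number in the norms of [1] is at least $\frac12\beta(\Omega)^{-2}$. Our norms are equally local there and give at most $4.05\sqrt d\,\beta(\Omega)^{-1}$.

Several ingredients are borrowed. The matrix-weighted pressure norm and the matching flux norm come from [1, 3]. Splitting pressures into cell means and mean-free parts goes back to Boland and Nicolaides [14]; see also [12]. A rank-one mean-value correction appears in [6]. Our finite-rank correction is a shorted operator [15], or Nyström approximation. Stiffening the bulk modulus is an augmented Lagrangian idea [16]. The constants $2\cos(\pi/7)$ and $2\cos(3\pi/7)$ occur in Sogn and Zulehner's analysis of exact Schur complement preconditioners [17].

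This paper concerns stability. It does not treat approximation errors or fast solvers for the individual diagonal blocks.

## 2. Setting and norms

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm. Symmetric bilinear forms are identified with their quadratic forms, so $a(u)=a(u,u)$.

### 2.1 The variational problem

All coefficients belong to $L^\infty(\Omega)$. We assume:

- $\mu$ and the bulk modulus $\kappa=\lambda+2\mu/d$ have positive lower bounds;
- each $K_i$ is symmetric and uniformly positive definite;
- $C(x)\in\mathbb R^{n\times n}$ is symmetric positive semidefinite;
- $\alpha(x)\in\mathbb R^n$ is arbitrary.

The following hypotheses cover the continuous and the discrete problem together. Let $Q\subset L^2(\Omega)$ be a closed subspace containing the constants.

**(H1)** $U$ is a Hilbert space with inner product
$$a(u,w)=e(u,w)+(\kappa\operatorname{div}u,\operatorname{div}w),$$
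where $e$ is symmetric and nonnegative, and $\operatorname{div}U\subset Q$.

**(H2)** Each $V_i$ is a closed subspace of $H(\operatorname{div};\Omega)$. Either $\operatorname{div}V_i=Q$ (the network is *drained*), or $\operatorname{div}V_i=Q\cap L^2_0(\Omega)$ (it is *sealed*).

Put $V=\prod_iV_i$ and $m(v,z)=\sum_i(K_i^{-1}v_i,z_i)$. The weak form of (1) is

$$
\begin{aligned}
\mathcal A((u,v,p),(w,z,q))={}&a(u,w)+m(v,z)-(Cp,q)\\
&-(\alpha\operatorname{div}w+\operatorname{Div}z,p)-(\alpha\operatorname{div}u+\operatorname{Div}v,q).
\end{aligned}
$$

Pressures are determined only modulo

$$
\mathcal N=\{q\in Q^n:\ Cq=0,\ \ \alpha\cdot q\perp\operatorname{div}U,\ \ q\perp\operatorname{Div}V\}.
$$

The elements of $\mathcal N$ are constant vectors supported on the sealed networks. We work on $X=U\times V\times P$, where $P=Q^n/\mathcal N$.

Let $\pi_i$ be the $L^2$ projection onto $\operatorname{div}V_i$. Let $\nu_i$ be the largest number such that every $g\in\operatorname{div}V_i$ is the divergence of some $z\in V_i$ with $(K_i^{-1}z,z)\le\|g\|^2/\nu_i$. The open mapping theorem gives $\nu_i>0$.

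**The continuous problem.** Take $Q=L^2(\Omega)$ and $e(u,w)=(2\mu\,\varepsilon^D(u),\varepsilon^D(w))$, where $\varepsilon^D$ is the trace-free part of $\varepsilon$. Let $U$ be any closed space with $H_0^1(\Omega)^d\subset U\subset H^1(\Omega)^d$ that contains no nonzero rigid motion. This includes clamped, sliding and traction conditions. Korn's inequality gives (H1).

Let $p_i$ be prescribed on $\Gamma_i\subset\partial\Omega$, which is empty or has positive measure. Set

$$
V_i=\{z\in H(\operatorname{div}):(\operatorname{div}z,y)+(z,\nabla y)=0\ \text{ for all }y\in H^1(\Omega)\text{ with }y|_{\Gamma_i}=0\}.
$$

Solve $-\operatorname{div}K_i\nabla y=g$ with these boundary conditions and take $z=-K_i\nabla y$. This gives (H2). It also gives $\nu_i\ge K_i^{\min}/C_{P,i}^2$, where $K_i\ge K_i^{\min}I$ and $C_{P,i}$ is the corresponding Poincaré constant.

**The discrete problem.** Let $\Omega$ be polyhedral, with a conforming shape-regular simplicial mesh. Let the solid be clamped on a set $\Gamma_u$ of positive measure, with traction conditions elsewhere. Assume that $\Gamma_u$ and the $\Gamma_i$ are unions of faces and that $\mu$ is constant on each element. The other coefficients need not be resolved by the mesh.

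For $\ell\ge1$ we use the spaces of [1]:

- $Q$ consists of the discontinuous piecewise polynomials of degree at most $\ell-1$;
- $U=\{w\in BDM_\ell:\ w\cdot\mathbf n=0\text{ on }\Gamma_u\}$;
- $V_i=\{z\in RT_{\ell-1}:\ z\cdot\mathbf n=0\text{ on }\partial\Omega\setminus\Gamma_i\}$.

Hypothesis (H2) is standard [18]. Let $F$ run over the interior faces and the faces in $\Gamma_u$, with the usual averages $\{\cdot\}$ and jumps $[\cdot]$. As in weighted interior penalty methods [19], let $\mu_F$ be the harmonic mean of the adjacent values of $\mu$. Define

$$
\begin{aligned}
e(u,w)={}&\sum_T(2\mu\,\varepsilon^D(u),\varepsilon^D(w))_T+\eta\sum_F\mu_Fh_F^{-1}([u],[w])_F\\
&-\sum_F2\mu_F\Big((\{\varepsilon^D(u)\}\mathbf n,[w])_F+(\{\varepsilon^D(w)\}\mathbf n,[u])_F\Big).
\end{aligned}\tag{2}
$$

We verify (H1) in Section 5. The jumps are tangential, so for constant coefficients this is the method of [1]. If $\alpha$ and $C$ are elementwise constant, the mass balance holds pointwise with $g$ replaced by its projection onto $Q^n$, as in [1].

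### 2.2 The constant of the solid

Let $Z\subset L^2(\Omega)$ be finite-dimensional. Define $\chi(Z)\in[1,\infty]$ as the least number $\chi\ge1$ such that every $g\in Q$ with $g\perp Z$ admits $w\in U$ with

$$
\operatorname{div}w=g,\qquad a(w)\le\chi^2(\kappa g,g).\tag{3}
$$

This number does not involve $n$, $\alpha$, $C$, $K_i$ or $\Gamma_i$.

### 2.3 The norms

Fix $Z$, a number $\delta\in(0,1]$, and any numbers $k_i\in(0,\nu_i]$. Put

$$\kappa_\delta=\kappa/\delta,\qquad a_\delta(w)=e(w)+(\kappa_\delta\operatorname{div}w,\operatorname{div}w).$$

For scalar $q\in L^2(\Omega)$ define the quadratic forms

$$
S(q)=\sup_{w\in U}\frac{(q,\operatorname{div}w)^2}{a_\delta(w)},\qquad
M(q)=\sup_{g\in Q}\frac{(q,g)^2}{(\kappa_\delta g,g)},\qquad D=M-S.
$$

By (H1), $D\ge0$. In the continuous problem $M(q)=\int q^2/\kappa_\delta$. In the discrete problem $M$ is a sum of element contributions. Set

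$$
H(q)=S(q)+\min_{\zeta\in Z}D(q-\zeta).
$$

Our norm is $\|(u,v,p)\|_X^2=\|u\|_U^2+\|v\|_V^2+\|p\|_P^2$, where

$$
\begin{aligned}
\|u\|_U^2&=a_\delta(u),\\
\|p\|_P^2&=(Cp,p)+\sum_ik_i\|\pi_ip_i\|^2+H(\alpha\cdot p),\\
\|v\|_V^2&=m(v)+\sup_{q\in P}\frac{(\operatorname{Div}v,q)^2}{\|q\|_P^2}.
\end{aligned}\tag{4}
$$

Although $S$ is nonlocal, it cancels from $H$ up to finite rank. For a basis $(\zeta_j)$ of $Z$, minimization gives

$$
H(q)=M(q)-\mathbf b^{T}E^{\dagger}\mathbf b,\qquad \mathbf b_j=D(q,\zeta_j),\quad E_{jl}=D(\zeta_j,\zeta_l),\tag{5}
$$

where $E^\dagger$ is the pseudoinverse. Here $D(q,\zeta_j)=M(q,\zeta_j)-(q,\operatorname{div}w_j)$, and $w_j\in U$ solves $a_\delta(w_j,w)=(\zeta_j,\operatorname{div}w)$ for all $w\in U$. Computing $H$ therefore takes $\dim Z$ elasticity solves, which do not depend on the flow data or the time step.

In the continuous problem, $\|p\|_P^2$ is thus the $L^2$ form with pointwise weight

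$$
\Lambda_\delta(x)=C(x)+\operatorname{diag}(k_i)+\delta\,\frac{\alpha(x)\alpha(x)^T}{\kappa(x)},\tag{6}
$$

minus a form of rank at most $\dim Z+n_0$, where $n_0$ is the number of sealed networks. By the Woodbury formula, $\|v\|_V^2$ equals $m(v)+(\Lambda_\delta^{-1}\operatorname{Div}v,\operatorname{Div}v)$ plus a form of at most that rank.

## 3. Main results

Let $\mathcal T$ be the self-adjoint operator representing $\mathcal A$ in the inner product (4). Put

$$
t_-=2\cos\frac{3\pi}7=0.4450\ldots,\qquad t_+=2\cos\frac\pi7=1.8019\ldots,\qquad\varphi=\frac{1+\sqrt5}2,
$$

$$
s(\theta)=\min\Big\{\frac12,\ \frac{\sqrt{1+4\theta}-1}{2}\Big\}.
$$

**Theorem 1 (stability).** Assume (H1) and (H2). Let $\chi(Z)\le\chi<\infty$ and $\theta=\big(1+\delta(\chi^2-1)\big)^{-1}$. Then (4) defines a Hilbert norm on $X$, and

$$
\operatorname{spec}\mathcal T\subset[-\varphi,\,-s(\theta)]\ \cup\ [\delta t_-,\ t_+].\tag{7}
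$$

In particular, for $\delta=1/\chi$ and all $x\in X$,

$$
\frac{t_-}{\chi}\,\|x\|_X\le\sup_{y\in X}\frac{\mathcal A(x,y)}{\|y\|_X}\le t_+\|x\|_X,
\qquad\text{so}\qquad \operatorname{cond}<4.05\,\chi.\tag{8}
$$

Next, partition $\Omega$, up to a null set, into connected Lipschitz cells $\Omega_1,\dots,\Omega_N$. Let $\beta_j\in(0,1]$ be the Stokes inf-sup constant of $\Omega_j$. Thus every $g\in L_0^2(\Omega_j)$ is the divergence of some $w\in H_0^1(\Omega_j)^d$ with $\|\nabla w\|\le\|g\|/\beta_j$ (see [18, 20]). This constant depends on the shape of the cell but not on its size. Put

$$
\rho_j=\frac{\operatorname{ess\,sup}_{\Omega_j}\mu}{\operatorname{ess\,inf}_{\Omega_j}\kappa}.
$$

**Theorem 2 (independence of contrast and domain).** Let $Z$ be the span of the indicator functions of the cells.

(a) In the continuous problem,
$$\chi(Z)^2\le1+\max_j\rho_j\big(\beta_j^{-2}+1-2/d\big).$$
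If $\mu$ is constant on each cell and $\lambda\ge0$, one may therefore take $\chi^2=\frac d2(1+\max_j\beta_j^{-2})$ in (8). This gives

$$
\operatorname{cond}<4.05\sqrt{\tfrac d2\big(1+\max_j\beta_j^{-2}\big)}.\tag{9}
$$

(b) In the discrete problem there is $\eta_0$, depending only on $d$, $\ell$ and shape regularity, such that (H1) holds for $\eta\ge\eta_0$ and
$$\chi(Z)^2\le1+c_*\max_j\rho_j\beta_j^{-2}.$$
The constant $c_*$ depends only on $d$, $\ell$, $\eta$ and shape regularity.

No relation between the values of $\mu$ on different cells is required. For example, a square has $\beta\ge\sin(\pi/8)$ [20]. On any planar domain tiled by finitely many squares, (9) therefore gives $\operatorname{cond}<11.4$. This holds for arbitrary cellwise constant $\mu$, arbitrary measurable $\lambda\ge0$, $\alpha$, $C$, $K_i$, and all boundary conditions of Section 2.1.

For the converse, consider the continuous problem with all networks drained, so that $P=L^2(\Omega)^n$. A *block-diagonal norm of rank at most $r$* is a product of Hilbert norms on $U$, $V$ and $P$, each equivalent to the standard norm, such that

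$$
\|p\|_P^2=(Wp,p)+\mathcal F(p,p).
$$

Here $W$ is an $L^\infty$ symmetric matrix field and $\mathcal F$ is a bounded symmetric form of rank at most $r$. The norms on $U$ and $V$ may be nonlocal. All three norms, and their equivalence constants, may depend on the coefficients in any way.

For a fixed solid $(\Omega,U,\mu,\kappa)$ define

$$
\mathcal K_r=\sup_{n,\alpha,C,K_i,\Gamma_i}\ \ \inf_{\text{norms of rank}\le r}\operatorname{cond},
\qquad \chi_r=\inf_{\dim Z\le r}\chi(Z).
$$

The supremum runs over drained flow data.

**Theorem 3 (optimality).** Let $\varrho=\operatorname{ess\,sup}\,(2\mu+\lambda)/\kappa$. For every solid and every integer $r\ge0$,

$$
\frac2{\sqrt\varrho}\,\chi_r\le\mathcal K_r\le4.05\,\chi_r .
$$

If $\lambda\ge0$, then $\varrho\le d$, so the two bounds differ by a factor less than $3.51$.

## 4. Proof of Theorem 1

**Lemma 4.** We have $\theta H\le S\le H$ on $L^2(\Omega)$.

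*Proof.* The second inequality follows from $D\ge0$.

For the first, given $q$, choose $\zeta\in Z$ minimizing $M(q-\zeta)$. Then $\tilde q=q-\zeta$ is $M$-orthogonal to $Z$. Define $g\in Q$ by $(\kappa_\delta g,g')=(\tilde q,g')$ for all $g'\in Q$. Then $M(\tilde q,\cdot)=(g,\cdot)$. Hence

$$
g\perp Z,\qquad(\kappa_\delta g,g)=(\tilde q,g)=(q,g)=M(\tilde q).
$$

Take $w$ from (3). It satisfies $e(w)\le(\chi^2-1)(\kappa g,g)=\delta(\chi^2-1)M(\tilde q)$, so $a_\delta(w)\le\theta^{-1}M(\tilde q)$. Testing with this $w$ gives both

$$S(q)\ge\theta M(\tilde q)\qquad\text{and}\qquad S(\tilde q)\ge\theta M(\tilde q).$$

(Both are trivial if $M(\tilde q)=0$.) Therefore

$$
H(q)\le S(q)+D(\tilde q)\le S(q)+(1-\theta)M(\tilde q)\le\theta^{-1}S(q).\qquad\square
$$

**Lemma 5.** The norms (4) are Hilbert norms equivalent to the standard norms of $U$, $V$ and $P$.

*Proof.* For $U$, note that $\delta a_\delta\le a\le a_\delta$.

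The form $\|\cdot\|_P^2$ is bounded on $Q^n$, and by Lemma 4 its kernel is $\mathcal N$. Suppose that $q^{(j)}\perp\mathcal N$, $\|q^{(j)}\|=1$ and $\|q^{(j)}\|_P\to0$. Then $\pi_iq_i^{(j)}\to0$, and the remainders $q_i^{(j)}-\pi_iq_i^{(j)}$ are bounded constants. A subsequence therefore converges to a unit vector in $\mathcal N\cap\mathcal N^\perp$, which is impossible. This proves the claim for $P$.

The claim for $V$ follows because $\operatorname{Div}V\subset Q^n\cap\mathcal N^\perp$. $\square$

For the rest of this section, inner products and adjoints refer to (4). Define $A:U\to U$, $B:U\to P$ and $G:V\to P$ by

$$
\langle Au,w\rangle_U=a(u,w),\qquad\langle Bu,q\rangle_P=(\operatorname{div}u,\alpha\cdot q),\qquad\langle Gv,q\rangle_P=(\operatorname{Div}v,q).
$$

Let $\hat C$, $R$, $\hat H$ be the nonnegative operators on $P$ representing the three terms of $\|p\|_P^2$, in that order. We have $\|B^*q\|_U^2=S(\alpha\cdot q)$ and $\|v\|_V^2=m(v)+\|Gv\|_P^2$. Together with Lemma 4, this gives

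$$
\delta\le A\le1,\qquad\hat C+R+\hat H=1,\qquad\theta\hat H\le BB^*\le\hat H,\qquad\|G\|\le1,\tag{10}
$$

and

$$
\mathcal T=\begin{pmatrix}A&0&-B^*\\0&1-G^*G&-G^*\\-B&-G&-\hat C\end{pmatrix}.
$$

The polynomial $\psi(t)=t^3-t^2-2t+1$ has roots $2\cos(5\pi/7)<0<t_-<t_+$.

For $t\notin[0,1]$, the first two diagonal blocks of $\mathcal T-t$ are invertible. So $\mathcal T-t$ is invertible whenever the Schur complement

$$
\Phi(t)=-t-\hat C-B(A-t)^{-1}B^*-G(1-t-G^*G)^{-1}G^*
$$

is invertible. We use the identity $G(1-t-G^*G)^{-1}G^*=GG^*(1-t-GG^*)^{-1}$.

**Step 1: $t>t_+$.** For $0\le y\le1$ we have $y/(t-1+y)\le1/t$. Hence

$$
\Phi(t)\le-t+\frac1{t-1}+\frac1t=-\frac{\psi(t)}{t(t-1)}<0 .
$$

**Step 2: $t=-s$ with $s>\varphi$.** Here $(A+s)^{-1}\le1$, and $y/(1+s-y)\le1/s$ for $0\le y\le1$. Since $\hat C+BB^*\le1$,

$$
\Phi(-s)\ge s-1-\frac1s>0 .
$$

**Step 3: $t=-s$ with $0<s<s(\theta)$.** Given $q\in P$, use $k_i\le\nu_i$ to choose $z\in V$ with

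$$
\operatorname{div}z_i=k_i\pi_iq_i,\qquad m(z)\le\sum_ik_i\|\pi_iq_i\|^2=\langle Rq,q\rangle_P.
$$

Then $Gz=Rq$. Put $J=1+s-G^*G$, which is positive definite. Since $R^2\le R$,

$$
\langle Jz,z\rangle_V=(1+s)m(z)+s\|Gz\|_P^2\le(1+2s)\langle Rq,q\rangle_P .
$$

The Cauchy–Schwarz inequality gives

$$\langle Rq,q\rangle_P^2=\langle z,G^*q\rangle_V^2\le\langle Jz,z\rangle_V\,\langle GJ^{-1}G^*q,q\rangle_P.$$

Thus $GJ^{-1}G^*\ge R/(1+2s)$. By (10),

$$
-\Phi(-s)\ge\hat C+\frac{\theta\hat H}{1+s}+\frac R{1+2s}-s
\ge\min\Big\{\frac\theta{1+s},\frac1{1+2s}\Big\}-s>0 .
$$

The last inequality holds because $s(1+s)<\theta$ and $s<1/2$.

**Step 4: $0<t<\delta t_-$.** Now $A-t\ge\delta-t>0$. Eliminating $u$ leaves the pressure block $-\Theta$, where

$$
\Theta=t+\hat C+B(A-t)^{-1}B^*,\qquad t\le\Theta\le\gamma:=t+\frac1{\delta-t}.
$$

The upper bound uses $\hat C+BB^*\le1$ and $1/(\delta-t)>1$. In particular $\gamma>1$. Eliminating $p$ next leaves

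$$
1-t-G^*G+G^*\Theta^{-1}G\ \ge\ 1-t-(1-\gamma^{-1})G^*G\ \ge\ \gamma^{-1}-t .
$$

This lower bound is positive, because $\psi(t_-)=0$ gives

$$
t\gamma=t^2+\frac t{\delta-t}<t_-^2+\frac{t_-}{1-t_-}=1.
$$

**Step 5: $t=0$.** By Steps 3 and 4, if $0$ were in the spectrum it would be isolated, hence an eigenvalue. Suppose $\mathcal T(u,v,p)=0$. Testing with $(u,v,-p)$ gives $a(u)+m(v)+(Cp,p)=0$. So $u=0$, $v=0$ and $Cp=0$. The first two rows then give $p\in\mathcal N$, that is, $p=0$ in $P$. This proves (7).

Finally let $\delta=1/\chi$. The number $s=\theta/(1+\theta)$ satisfies $s\le1/2$ and $s(1+s)\le\theta$. Hence

$$
s(\theta)\ge\frac\theta{1+\theta}=\frac1{2+\chi-\chi^{-1}}\ge\frac1{2\chi}>\frac{t_-}\chi .
$$

Since $\varphi<t_+$ and $t_+/t_-=4.0489\ldots$, (8) follows. $\blacksquare$

## 5. Proof of Theorem 2

Let $g\in Q$ with $g\perp Z$, so $g$ has mean zero on every cell. Solve the divergence equation on each cell and extend by zero. This gives $w\in H_0^1(\Omega)^d$ with

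$$
\operatorname{div}w=g,\qquad w|_{\Omega_j}\in H_0^1(\Omega_j)^d,\qquad\|\nabla w\|_{\Omega_j}\le\beta_j^{-1}\|g\|_{\Omega_j}.\tag{11}
$$

**(a)** On $H_0^1(\Omega_j)^d$, integration by parts gives

$$2\|\varepsilon^D(w)\|^2=\|\nabla w\|^2+(1-2/d)\|\operatorname{div}w\|^2.$$

Hence

$$
e(w)\le\sum_j\rho_j\big(\beta_j^{-2}+1-2/d\big)\int_{\Omega_j}\kappa g^2 .
$$

Adding $(\kappa g,g)$ proves the bound on $\chi(Z)$. If $\mu$ is cellwise constant and $\lambda\ge0$, then $\rho_j\le d/2$, which gives (9).

**(b)** Below, $c$ depends only on $d$, $\ell$ and shape regularity. Let $|u|_h^2$ be the first line of (2) with $w=u$. For every element $T$ adjacent to $F$, the harmonic mean satisfies

$$
\mu_F\le2\mu|_T.\tag{12}
$$

Combine (12), the discrete trace inequality $h_F\|\varepsilon^D(u)|_T\|_F^2\le c\|\varepsilon^D(u)\|_T^2$, and the Cauchy–Schwarz inequality. They bound the second line of (2) in absolute value by $c\eta^{-1/2}|u|_h^2$. For $\eta\ge\eta_0$ we obtain

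$$
\tfrac12|u|_h^2\le e(u)\le\tfrac32|u|_h^2 .
$$

If $a(u)=0$, then $u$ is continuous, vanishes on $\Gamma_u$, and has $\varepsilon(u)=0$. So $u=0$, and (H1) holds.

Let $w_h$ be the canonical BDM interpolant of the function $w$ in (11). We use its standard properties [18]. Its divergence is the $L^2$ projection of $\operatorname{div}w$ onto $Q$, and

$$
\|\nabla w_h\|_T^2+h_T^{-1}\|w-w_h\|_{\partial T}^2\le c\|\nabla w\|_T^2 .
$$

Thus $w_h\in U$ and $\operatorname{div}w_h=g$. Since $[w_h]=[w_h-w]$, (12) and (11) give

$$
e(w_h)\le c(1+\eta)\int_\Omega\mu|\nabla w|^2\le c(1+\eta)\max_j\rho_j\beta_j^{-2}\,(\kappa g,g).\qquad\blacksquare
$$

## 6. Proof of Theorem 3

The upper bound follows from Theorem 1 and (5). For the lower bound we need two consequences of inf-sup stability.

**Lemma 6.** Let $Y$ and $P$ be Hilbert spaces. Let $a_0$ and $b$ be bounded bilinear forms, with $a_0$ symmetric and nonnegative. Suppose that the form $a_0(y,z)-b(z,p)-b(y,q)$ has inf-sup constant $\omega>0$ on $Y\times P$.

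(i) If $b(y,\cdot)=0$, then $\omega\|y\|_Y^2\le a_0(y)$.

(ii) If $q\in P$ and $\sigma\ge0$ satisfy $b(z,q)^2\le\sigma a_0(z)$ for all $z\in Y$, then $\omega\|q\|_P^2\le\sigma$.

*Proof.* (i) Let $(y',p')$ solve the saddle-point problem with right-hand side $\langle y,\cdot\rangle_Y$. Then $b(y',\cdot)=0$ and $\|y'\|_Y\le\|y\|_Y/\omega$. Hence $a_0(y')=\langle y,y'\rangle_Y\le\|y\|_Y^2/\omega$, and

$$
\|y\|_Y^4=a_0(y',y)^2\le a_0(y')\,a_0(y)\le\omega^{-1}\|y\|_Y^2\,a_0(y).
$$

(ii) Let $(y',p')$ solve the problem with right-hand side $-\langle q,\cdot\rangle_P$. Then $a_0(y',\cdot)=b(\cdot,p')$, $b(y',\cdot)=\langle q,\cdot\rangle_P$, and $\|p'\|_P\le\|q\|_P/\omega$. Hence

$$
\|q\|_P^4=b(y',q)^2\le\sigma a_0(y')=\sigma\langle q,p'\rangle_P\le\sigma\omega^{-1}\|q\|_P^2.\qquad\square
$$

In this section $S$ and $M$ are taken with $\delta=1$. Fix $0<\xi<\chi_r$. We use the flow data

$$
n=1,\qquad\alpha=1,\qquad C=0,\qquad K_1=KI,\qquad\Gamma_1=\partial\Omega,
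$$

with a constant $K>0$ chosen in Step 1. Lemma 6 will be applied with $Y=U\times V$, $a_0=a+m$ and $b((u,v),q)=(\operatorname{div}u+\operatorname{div}v,q)$.

**Step 1: there are $r+1$ weakly controlled pressures.** Define $w_q\in U$ by $a(w_q,w)=(q,\operatorname{div}w)$ for all $w\in U$. The operator $\Sigma q=\kappa\operatorname{div}w_q$ represents $S$ in the inner product $M$. Let $Z_0$ be its spectral subspace for $[0,\xi^{-2})$.

Suppose $\dim Z_0\le r$. If $g\perp Z_0$ in $L^2$, then $\kappa g$ lies in the $M$-orthogonal complement of $Z_0$, where $\Sigma\ge\xi^{-2}$. So $\kappa g=\Sigma q$ for some $q$ with $M(\Sigma q,q)\le\xi^2M(\kappa g)$. This says that

$$\operatorname{div}w_q=g,\qquad a(w_q)\le\xi^2(\kappa g,g).$$

Taking $g\ne0$ shows $\xi\ge1$. Thus $\chi(Z_0)\le\xi<\chi_r$, a contradiction.

So there is a space $Z_1$ of dimension $r+1$ on which $\xi^{-2}M-S$ is positive definite. This property survives small $L^2$ perturbations of a basis, so we may assume $Z_1\subset C_c^\infty(\Omega)$. Choose $K$ so small that

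$$
S(q)+K\|\nabla q\|^2\le\xi^{-2}M(q)\qquad(q\in Z_1).
$$

Now take any block-diagonal norm of rank at most $r$, with constants $L$ and $\omega>0$. For $q\in Z_1$, integration by parts and the Cauchy–Schwarz inequality give

$$
b((u,v),q)^2\le\big(S(q)+K\|\nabla q\|^2\big)\big(a(u)+m(v)\big).\tag{13}
$$

By Lemma 6(ii),

$$
\omega\|q\|_P^2\le\xi^{-2}M(q)\qquad(q\in Z_1).\tag{14}
$$

**Step 2: the pointwise weight cannot be small.** Let $x_0\in\Omega$ be a common Lebesgue point of $\mu$, $\lambda$ and $W$. Fix $f\in C_c^\infty(\mathbb R^d)$ with $\|\Delta f\|=1$, so that also $\|\nabla^2f\|=1$. For small $t>0$ put

$$
u_t(x)=t^{1-d/2}(\nabla f)\Big(\frac{x-x_0}t\Big),\qquad p_t=\operatorname{div}u_t .
$$

Then $u_t\in U\cap V$ and $\|p_t\|=1$. As $t\to0$, we have $\|u_t\|\to0$ and $p_t\rightharpoonup0$ in $L^2$. Since $\mathcal F$ has finite rank, $\mathcal F(p_t,p_t)\to0$. The Lebesgue point property therefore gives

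$$
a(u_t)+m(u_t)\to(2\mu+\lambda)(x_0),\qquad\|p_t\|_P^2\to W(x_0).
$$

The pair $(u_t,-u_t)$ lies in the kernel of $b$. By Lemma 6(i),

$$
\omega\big(\|u_t\|_U^2+\|u_t\|_V^2\big)\le a(u_t)+m(u_t).
$$

The pair $(u_t,u_t)$ has the same norm, because the norm is block diagonal. Continuity gives

$$
4=b((u_t,u_t),p_t)^2\le L^2\big(\|u_t\|_U^2+\|u_t\|_V^2\big)\|p_t\|_P^2 .
$$

Combining the two inequalities and letting $t\to0$ yields

$$
W\ge\frac{4\omega}{L^2(2\mu+\lambda)}\ge\frac{4\omega}{L^2\varrho\,\kappa}\qquad\text{a.e. in }\Omega.\tag{15}
$$

**Step 3: conclusion.** Since $\dim Z_1>\operatorname{rank}\mathcal F$, some nonzero $q\in Z_1$ satisfies $\mathcal F(q,\cdot)=0$. For this $q$, (14) and (15) give

$$
\frac{4\omega^2}{L^2\varrho}M(q)\le\omega(Wq,q)=\omega\|q\|_P^2\le\xi^{-2}M(q).
$$

Hence $L/\omega\ge2\xi/\sqrt\varrho$. The constant $K$ was chosen before the norm, so $\mathcal K_r\ge2\xi/\sqrt\varrho$. Let $\xi\uparrow\chi_r$. $\blacksquare$

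## 7. Consequences and sharpness

### 7.1 The setting of [1]

Take constant coefficients with $2\mu=1$, $\lambda>0$, $\alpha=(1,\dots,1)^T$ and $K_i=R_iI$. Let $U=H_0^1(\Omega)^d$, let all networks be sealed, and let $Z$ be the constants. Write $\beta=\beta(\Omega)$.

Since $S(\cdot,1)=0$, formula (5) gives $H(q)=\delta\kappa^{-1}\|q-\bar q\|^2$, where $\bar q$ is the mean of $q$. The constant pressures split off orthogonally, both in the norm and in $\mathcal A$. On the pressure space $L_0^2(\Omega)^n$ used in [1], the norms (4) are therefore purely local:

$$
\|p\|_P^2=(\Lambda_\delta p,p),\qquad\|v\|_V^2=m(v)+(\Lambda_\delta^{-1}\operatorname{Div}v,\operatorname{Div}v).
$$

For $\delta=1$ and $k_i=\min_j\nu_j$, these are equivalent to the norms of [1], with constants depending only on $d$ and the Poincaré constant. So Theorem 1 contains the main theorem of [1]. With $\delta=\big(\frac d2(1+\beta^{-2})\big)^{-1/2}$, estimate (9) gives

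$$\operatorname{cond}<4.05\sqrt d\,/\beta.$$

The norms of [1] do not achieve this order. Take $n=1$, $C=0$ and $\lambda\le1$, and use their Hilbert product norm. It has $\|u\|_U^2=a(u)$, so $L\ge1$, and it has $\|q\|_P\ge\|q\|$. Moreover $a(w)\ge\frac12\|\nabla w\|^2$. Inequality (13) holds for $q\in H^1\cap L_0^2$, because $V=H_0(\operatorname{div})$. Lemma 6(ii) then gives

$$
\omega\|q\|^2\le2\sup_{w\in H_0^1(\Omega)^d}\frac{(q,\operatorname{div}w)^2}{\|\nabla w\|^2}+R_1\|\nabla q\|^2 .
$$

Let $R_1\to0$, and then take the infimum over such $q$ with $\|q\|=1$. This yields $\liminf_{R_1\to0}\operatorname{cond}\ge1/(2\beta^2)$.

### 7.2 The finite-rank correction is necessary

Let $B_1,\dots,B_J$ be balls with disjoint closures contained in $\Omega$, and let $\Omega_0=\Omega\setminus\bigcup_j\overline{B_j}$. Take $\lambda=0$, with $\mu=1$ in the balls and $\mu=\vartheta\ge1$ in $\Omega_0$. Constants below depend only on the geometry.

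Let $\dim Z\le J-1$. Then some nonzero $g=\sum_jg_j\mathbf 1_{B_j}$ is orthogonal to $Z$. Suppose $\operatorname{div}w=g$. Rigid motions have zero flux through each $\partial B_j$. The trace and Korn inequalities on $\Omega_0$ therefore give

$$
\|g\|^2=\sum_jg_j\int_{\partial B_j}w\cdot\mathbf n\le c\,\|g\|\,\|\varepsilon(w)\|_{\Omega_0}\le c\,\|g\|\,\vartheta^{-1/2}a(w)^{1/2}.
$$

Since $\kappa=2/d$ on the support of $g$, it follows that $\chi_{J-1}\ge c'\sqrt\vartheta$.

By Theorem 3, $\mathcal K_{J-1}$ grows at least like $\sqrt\vartheta$. By Theorem 2, $\mathcal K_{J+1}$ is bounded independently of $\vartheta$. So in this example the rank used in Theorem 2 can be reduced by at most one. For $J=1$, no block-diagonal norm with a purely pointwise pressure weight is robust.

### 7.3 The spectral endpoints

**Proposition 7.** Let $\delta=1$. For each $\theta\in(0,1)$, the endpoints $-\varphi$ and $-s(\theta)$ in (7) cannot be improved. The endpoints $t_\pm$ are the best constants independent of $\theta$.

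*Proof.* Let $\Omega=(0,\pi)^d$, let $U=\{w\in H^1(\Omega)^d:w\cdot\mathbf n=0\text{ on }\partial\Omega\}$, and let $Z$ be the constants. Take one sealed network with constant coefficients $\alpha=\kappa=1$, $C\ge0$ and $K_1=KI$, and take $k_1=\nu_1=K$. Choose $\mu$ so that $2\mu+\lambda=1/\theta$.

For mean-free $g$, solve the Neumann problem $\Delta y=g$ by cosine series. Then $w=\nabla y\in U$ and $\|\varepsilon(w)\|=\|g\|$, so $a(w)=\|g\|^2/\theta$. Thus $\chi^2=1/\theta$ is admissible in Theorem 1.

On mean-free pressures, $\|p\|_P^2=\Lambda\|p\|^2$ with $\Lambda=C+K+1$. For $j\ge1$ let $u_j=(\sin jx_1,0,\dots,0)$ and $q_j=\cos jx_1$. For all $w\in U$ and $z\in V$,

$$
\operatorname{div}u_j=jq_j,\qquad a(u_j,w)=\frac j\theta(q_j,\operatorname{div}w),\qquad m(u_j,z)=\frac1{Kj}(q_j,\operatorname{div}z).
$$

Hence $(u_j,0,0)$, $(0,u_j,0)$ and $(0,0,q_j)$ span an invariant subspace of $\mathcal T$. After normalizing these vectors, $\mathcal T$ acts on it as

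$$
\begin{pmatrix}1&0&-b_1\\0&1-b_2^2&-b_2\\-b_1&-b_2&-b_3\end{pmatrix},\qquad
b_1^2=\frac\theta\Lambda,\quad b_2^2=\frac{Kj^2}{\Lambda+Kj^2},\quad b_3=\frac C\Lambda .
$$

The following limits give all the claimed endpoints.

| Limit | $(b_1^2,b_2^2,b_3)$ tends to | Limiting eigenvalues include |
|---|---|---|
| $C=0$, $j=1$, $K\to0$ | $(\theta,0,0)$ | $(1-\sqrt{1+4\theta})/2$ |
| $C=0$, $j=1$, $K\to\infty$ | $(0,\frac12,0)$ | $-\frac12$ |
| $j\to\infty$, then $C\to\infty$ | $(0,1,1)$ | $-\varphi$ |
| $C=0$, $j\to\infty$, then $K\to0$ and $\theta\to1$ | $(1,1,0)$ | $t_-$ and $t_+$ |

In the last row the limiting characteristic polynomial is $\psi$. $\square$
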